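# The Quantum Chromatic Number of Hamming Graphs Just Below the Average Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth of the quantum chromatic number, the orthogonal rank and the projective rank of the distance-$d$ graph on $q$-ary words of length $n$, as $d/n$ approaches $(q-1)/q$ from below. Put $\theta=(q-1)n-qd$, and take $d$ even if $q=2$. If $\theta/\sqrt{(q-1)n}$ tends to a point strictly between the largest zeros of the Hermite polynomials of degrees $\ell-1$ and $\ell$, all three parameters have exact order $n^\ell$. If $\theta/\sqrt n\to\infty$ and $\theta/n\to0$, their logarithms are asymptotic to $\theta^2\log(n/\theta)/(2(q-1)n)$. In both cases the Hoffman and Lovász bounds reach at most half of the true exponent. The proof compares the Schatten norms, of order slightly above two, of an operator-valued measure summed over Hamming spheres.

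*Mathematics Subject Classification:* 05C15; 33C45; 81P45

## 1 Introduction

It has been known since the work of Buhrman, Cleve and Wigderson [5] in 1998 that $O(\log n)$ qubits suffice to decide, without error, whether two binary words are equal or differ in exactly half of their places. The graph behind this problem, the Hadamard graph, can be coloured with $n$ colours by players who share entanglement [2]. When $4$ divides $n$, its ordinary chromatic number is exponentially large [11].

What happens when the distance falls below its average value has been much less clear. The question was left open by Cao, Feng and Tan [8] and taken up for arbitrary alphabets in [7]. Near the average distance, the known lower bounds are only about the square root of the known upper bounds. In this paper we shall show that the upper bounds give the right answer there. This requires a lower bound of a different kind from the spectral ones used so far.

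**The colouring problem.** Fix $q\ge2$, and write $|x|$ for the Hamming weight of $x\in\mathbb Z_q^n$. In the graph $H=H(n,q,d)$, two words $x,x'$ are adjacent when $|x-x'|=d$. We assume throughout that

$$
d\ge1,\qquad \theta:=(q-1)n-qd>0,\qquad d\text{ is even if }q=2. \tag{1.1}
$$

The last condition excludes only bipartite graphs.

We consider three parameters.

- The *quantum chromatic number* $\chi_Q$ is the least integer $a$ for which there are orthogonal projections $P_{x,\alpha}$, $1\le\alpha\le a$, on some $\mathbb C^D$, with $\sum_\alpha P_{x,\alpha}=I$ for every $x$ and $P_{x,\alpha}P_{x',\alpha}=0$ for adjacent $x,x'$ [6].
- The *orthogonal rank* $\xi$ is the least $D$ for which the vertices can be given unit vectors in $\mathbb C^D$, adjacent vertices receiving orthogonal vectors.
- The *projective rank* $\xi_f$ is the infimum of $D/b$ over all assignments of $b$-dimensional subspaces of $\mathbb C^D$ with the same orthogonality property [14].

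The three can be treated together. Call an *assignment* any family of orthogonal projections $P_x$ on $\mathbb C^D$, not all zero, such that $P_xP_{x'}=0$ for adjacent $x,x'$. Put

$$
r=\sum_x\operatorname{rank}P_x,\qquad N=\frac{q^nD}{r}\ge1, \tag{1.2}
$$

and let $\nu$ be the infimum of $N$ over all assignments. In a quantum colouring with $a$ colours, the colour of largest total rank gives an assignment with $N\le a$. Hence

$$
\nu\le\chi_Q,\qquad \nu\le\xi_f\le\xi. \tag{1.3}
$$

**Example.** Let $q=2$ and $d=n/2-(\tau/2+o(1))\sqrt n$. For $0<\tau<1$, the results of [7] place $\chi_Q$ between the orders $n$ and $n^2$. We shall find that the order is $n^2$. It becomes $n^3$ for $1<\tau<\sqrt3$, then $n^4$ for $\sqrt3<\tau<\sqrt{3+\sqrt6}$, and so on.

**Realization by positive operators.** Let $e_y(x)=\exp(2\pi\sqrt{-1}\,x\cdot y/q)$. We convert a given assignment into an operator-valued measure on the frequencies $y\in\mathbb Z_q^n$.

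**Step 1.** On the $r$-dimensional space $\bigoplus_x\operatorname{ran}P_x$, with elements $v=(v_x)$, define

$$
T_yv=q^{-n/2}\sum_x\overline{e_y(x)}\,v_x\in\mathbb C^D,\qquad \sigma_y=T_y^*T_y.
$$

Parseval's identity and the inequality $\operatorname{rank}\sigma_y\le D$ give

$$
\sigma_y\succeq0,\qquad \sum_y\sigma_y=I,\qquad \sum_y\operatorname{rank}\sigma_y\le Nr. \tag{1.4}
$$

**Step 2.** For any $z$ we have $\sum_ye_y(z)\|T_yv\|^2=\sum_x\langle v_x,v_{x+z}\rangle$. Every term on the right vanishes when $|z|=d$, so

$$
\sum_ye_y(z)\,\sigma_y=0\qquad(|z|=d). \tag{1.5}
$$

**Step 3.** Collect the $\sigma_y$ over spheres, by putting

$$
A_m(s)=\sum_{|y-s|=m}\sigma_y,\qquad 0\le m\le n,\quad s\in\mathbb Z_q^n. \tag{1.6}
$$

Evidently $0\preceq A_m(s)\preceq I$.

Our task is to show that (1.4) and (1.5) force $N$ to be large. We first recall the polynomials in terms of which the answer is expressed.

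## 2 Krawtchouk polynomials and bounds on quantum colourings

Since Delsarte's thesis [9], extremal problems in the Hamming scheme have been studied through the Krawtchouk polynomials $K_m$, whose values are given by

$$
K_m(|z|)=\sum_{|y|=m}e_y(z),\qquad K_m(0)=V_m:=\binom nm(q-1)^m. \tag{2.1}
$$

These values are integers, and $K_1(d)=\theta$. The standard duality and orthogonality relations read

$$
\kappa_m:=\frac{K_m(d)}{V_m}=\frac{K_d(m)}{V_d},\qquad
\sum_mV_m\kappa_m=0,\qquad \sum_mV_m\kappa_m^2=\frac{q^n}{V_d}. \tag{2.2}
$$

In particular the number

$$
k=\min\{m:K_m(d)\le0\} \tag{2.3}
$$

exists, and $k\ge2$. We shall write $t=\log(n/k)$. Logarithms are natural unless a base is shown.

The degree $k$ governs the known upper bound. List every $y$ of weight $k$, together with $-K_k(d)$ copies of $y=0$, and give the vertex $x$ the vector $(e_y(x))_y$ indexed by this list. By (2.1), adjacent vertices receive orthogonal vectors. An orthogonal representation in dimension $D$ whose entries all have modulus one gives $\chi_Q\le D$ [6, Proposition 7]. Therefore

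$$
\max(\chi_Q,\xi)\le V_k-K_k(d)\le2V_k\le2\left(\frac{eqn}{k}\right)^k. \tag{2.4}
$$

This is an instance of the linear programming construction of Cao, Feng, Huang, Yang and Zhang [7].

In the other direction, the eigenvalues of $H$ are the numbers $K_d(m)$. Hoffman's bound, which holds for $\chi_Q$ by [10], is thus

$$
\bar\vartheta=1+\frac1{\max_m(-\kappa_m)}. \tag{2.5}
$$

Since $H$ is vertex- and edge-transitive, this is also the Lovász number of its complement [13, Theorems 8 and 9]. Briët, Buhrman, Leung, Piovesan and Speelman [3] used it to show that $\xi$ grows exponentially when $q=2$ and $d/n$ is fixed in $(0,1/2)$. It was evaluated in [7] for $\theta$ up to about $\sqrt{(q-1)n}$, and the spectral approach below the average distance has been pursued by Ning, Koolen and Zhang [17].

We can now state our results. In each of them (1.1) is assumed, and $X$ denotes any one of $\chi_Q(H)$, $\xi(H)$ and $\xi_f(H)$.

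**Theorem A.** *There are constants $c,t_0>0$, depending only on $q$, such that for $t=\log(n/k)\ge t_0$,*

$$
\left(\frac{c\,n}{k\,t^4}\right)^{k-1}\le X\le2\left(\frac{eqn}{k}\right)^k. \tag{2.6}
$$

*If $\theta/\sqrt n\to\infty$ and $\theta/n\to0$, then*

$$
\log X\sim\frac{\theta^2}{2(q-1)n}\,\log\frac n\theta. \tag{2.7}
$$

Let $\mathrm{He}_j$ be the monic Hermite polynomials for the weight $e^{-x^2/2}$, and let $\zeta_j$ be the largest zero of $\mathrm{He}_j$. Thus $\zeta_1=0$, $\zeta_2=1$ and $\zeta_3=\sqrt3$.

**Theorem B.** *Let $n\to\infty$ with $\theta/\sqrt{(q-1)n}\to\tau\in[0,\infty)$, and let $\ell$ be the least positive integer with $\tau\le\zeta_\ell$. If $\tau<\zeta_\ell$, then*

$$
X=\Theta(n^\ell). \tag{2.8}
$$

*If $\tau=\zeta_\ell$, then $X=\Omega(n^\ell)$ and $X=O(n^{\ell+1})$. The implied constants depend only on $q$ and $\tau$.*

By (1.3) and (2.4), what is needed is a lower bound for $\nu$, and we may restrict attention to assignments with $N\le2V_k$. In Section 3 we estimate the numbers $\kappa_m$. In Section 4 we combine these estimates with (1.4) and (1.5) to obtain a single inequality for $N$. Theorems A and B are drawn from it in Sections 5 and 6, where they are also compared with (2.5).

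## 3 Growth of the Krawtchouk polynomials past the first sign change

Suppose that $k\le n/2$, and put $u_m=\kappa_m\sqrt{V_m}$. Then $u_0=1$, the numbers $u_0,\dots,u_{k-1}$ are positive, and $u_k\le0$. The three-term recurrence takes the form

$$
\theta u_m=a_mu_{m-1}+b_mu_m+a_{m+1}u_{m+1}, \tag{3.1}
$$

where $u_{-1}=0$ and

$$
a_m=\sqrt{(q-1)m(n-m+1)},\qquad b_m=(q-2)m.
$$

Applying (3.1) at an index $m<k$ for which $u_m$ is largest, we get $\theta\le a_m+b_m+a_{m+1}$. Hence

$$
\theta\le2\sqrt{(q-1)kn}+qk\le3q\sqrt{kn}. \tag{3.2}
$$

At an index $1\le j\le k-2$, all terms on the right of (3.1) are nonnegative. So $u_j/u_{j-1}\ge a_j/\theta\ge\sqrt{j/k}/(5q)$. Since $m!/k^m\ge e^{-k}$, it follows that

$$
u_m\ge(9q)^{-k}\qquad(0\le m\le k-2). \tag{3.3}
$$

Next we bound the later terms by an earlier one. Put

$$
g_j=5q\left(\frac{\max(j,k)}{j}\cdot\frac{n}{n-j+1}\right)^{1/2},\qquad
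M_j=\max(|u_j|,|u_{j-1}|).
$$

We have $g_j\ge1$, and $g_j\ge(\theta+b_{j-1}+a_{j-1})/a_j$ by (3.2). Therefore (3.1) gives $M_j\le g_jM_{j-1}$. For $m\le k-2$ it also gives $0<a_{m+1}u_{m+1}\le\theta u_m$, so that $M_{m+1}\le g_{m+1}u_m$. Thus $|u_i|\le g_{m+1}\cdots g_i\,u_m$ for $i>m$.

We now use twice the elementary inequality $b(b-1)\cdots(b-j+1)\ge(b/e)^j$, valid for integers $0\le j\le b$. For $i\ge k$ it yields

$$
\prod_{j=m+1}^{i}\frac{\max(j,k)}{j}\le e^{k-m}\le e^{i-m},\qquad
\prod_{j=m+1}^{i}\frac{n}{n-j+1}\le\left(\frac{en}{n-m}\right)^{i-m}\le(2e)^{i-m}.
$$

As $5\sqrt2\,e<20$, we obtain

$$
|u_i|\le(20q)^{i-m}u_m\qquad(0\le m\le k-2,\quad k\le i\le n). \tag{3.4}
$$

We shall also need a bound that is uniform in $i$. The usual entropy estimate gives $V_d/q^n\ge e^{-n\Delta}/(n+1)$, where $\Delta$ is the relative entropy of the Bernoulli law of mean $d/n$ with respect to that of mean $(q-1)/q$. Relative entropy is at most the $\chi^2$ divergence, which here equals $\theta^2/((q-1)n^2)$. So (2.2) and (3.2) give

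$$
|u_i|\le\sqrt{q^n/V_d}\le\sqrt{n+1}\;e^{9qk}\qquad(0\le i\le n). \tag{3.5}
$$

For $h\in\{k-1,k\}$ and $R\ge1$, let us call the pair $(h,R)$ *admissible* if

$$
u_m\ge R^{-k},\qquad |u_i|\le(R/5)^{i-m}u_m\qquad(0\le m<h,\quad k\le i\le n). \tag{3.6}
$$

By (3.3) and (3.4), the pair $(k-1,100q)$ is always admissible.

## 4 Schatten norms of $A_m(s)$ and the basic inequality

For $z>0$, put $W(z)=\sum_{0\le j<z}V_j$. Then

$$
W(z)=1\quad(0<z\le1),\qquad W(z)\le(eqn/z)^z\quad(0<z\le n). \tag{4.1}
$$

The second bound follows from $\rho^zW(z)\le(1+(q-1)\rho)^n\le e^{qn\rho}$, with $\rho=z/(qn)$. The object of this section is the following statement.

**The basic inequality.** *Given $q$ and $R$, there are $c_1,t_1>0$ with the following property. Suppose that $t\ge t_1$, that $(h,R)$ is admissible, and that $1/t\le\eta\le1$. Then for each assignment with $N\le2V_k$ there is an integer $m$ such that*

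$$
h\le m\le\sqrt{kn},\qquad N\ge\frac1{W(\eta m)}\left(\frac{c_1\eta^4n}{m}\right)^m. \tag{4.2}
$$

In the proof, $t_1$ is enlarged several times, always by an amount depending only on $q$ and $R$. Define

$$
L=\sqrt{kn}=ke^{t/2}=ne^{-t/2},\qquad
\gamma=\frac2t\log\frac{24R}{\eta},\qquad \frac1p=\frac12-\gamma. \tag{4.3}
$$

For large $t_1$ we have $L\le n/6$ and $0<\gamma\le1/6$, so that $2<p\le3$.

For a matrix-valued function $F(s)$, let

$$
\|F\|_p=\Big(\sum_s\operatorname{tr}|F(s)|^p\Big)^{1/p}
$$

be the Schatten norm of $\bigoplus_sF(s)$. This norm is monotone on positive semidefinite matrices.

By (1.4), the matrix $\bigoplus_sA_0(s)$ has trace $r$ and rank at most $Nr$. Also $A_i(s)\preceq I$ and $\sum_s\operatorname{tr}A_i(s)=V_ir$. Consequently

$$
\|A_0\|_p^p\ge rN^{1-p},\qquad \|A_i\|_p^p\le V_ir, \tag{4.4}
$$

the first by Hölder's inequality. We take for $m$ an integer in $[0,L]$ that maximizes

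$$
w_m=R^mV_m^{-1/2}\|A_m\|_p. \tag{4.5}
$$

**The maximizing radius is at least $h$.** Multiply (1.5) by $\overline{e_s(z)}$ and sum over $|z|=d$. By (2.1) and (2.2),

$$
\sum_{i=0}^n\kappa_iA_i(s)=0\qquad\text{for every }s. \tag{4.6}
$$

Suppose that $m<h$. Then $\kappa_m>0$, and (4.6) gives $\kappa_mA_m(s)\preceq\sum_{\kappa_i<0}|\kappa_i|A_i(s)$. Hence

$$
B:=\kappa_m\|A_m\|_p=u_mR^{-m}w_m\le\sum_{\kappa_i<0}|\kappa_i|\,\|A_i\|_p. \tag{4.7}
$$

Every index on the right is at least $k$. By (3.6) and the choice of $m$, the indices $i\le L$ contribute at most

$$
\sum_{k\le i\le L}|u_i|R^{-i}w_i\le B\sum_{i>m}5^{-(i-m)}=\frac B4.
$$

If $q=2$, then $\kappa_{n-i}=\kappa_i$ because $d$ is even, and $\|A_{n-i}\|_p=\|A_i\|_p$ by complementing $s$. In that case the indices $i\ge n-L$ also contribute at most $B/4$.

Every remaining index satisfies $V_i\ge e^{tL/2}$. Indeed, for $L<i<n-L$,

$$
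V_i\ge\binom n{\lceil L\rceil}\ge\left(\frac n{\lceil L\rceil}\right)^{\lceil L\rceil}\ge\left(\frac nL\right)^L=e^{tL/2}.
$$

For $q\ge3$ and $i\ge n-L$, we have $V_i\ge2^{n/2}\ge e^{tL/2}$ once $t$ is large.

By (4.4), the term with index $i$ is at most $|u_i|V_i^{-\gamma}r^{1/p}$. Since $\gamma t/2\ge1$, it follows from (3.5) that the remaining terms total at most

$$
(n+1)^{3/2}e^{9qk-L}\,r^{1/p}. \tag{4.8}
$$

On the other hand, (3.6), (4.4) and $w_m\ge w_0$ give $B\ge R^{-2k}N^{-1}r^{1/p}$. Both $\log N\le\log(2V_k)$ and $\log(n+1)$ are $O(kt)$. So the ratio of (4.8) to $B$ is at most $\exp(Ckt-ke^{t/2})$, with $C=C(q,R)$, and this is less than $1/2$ for large $t$. Then (4.7) gives $B<B$, a contradiction. We conclude that $m\ge h\ge1$.

**Pairs with a large overlap.** For each $s$, let $S(s)$ be the sphere of radius $m$ about $s$, and form the block matrix

$$
G(s)=\big(\sigma_y^{1/2}\sigma_{y'}^{1/2}\big)_{y,y'\in S(s)}. \tag{4.9}
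$$

If $T$ is the column with blocks $\sigma_y^{1/2}$, then $G(s)=TT^*$ and $A_m(s)=T^*T$. Thus $0\preceq G(s)\preceq I$ and $\|G\|_p=\|A_m\|_p$.

Define the *overlap* of $y,y'\in S(s)$ by

$$
\omega_s(y,y')=\#\{i:y_i=y'_i\ne s_i\}.
$$

Fix $1\le j\le m$, and put $b=\binom mj$. For each $s'$ with $|s'-s|=j$, let $S(s,s')$ consist of those $y\in S(s)$ that agree with $s'$ in all $j$ places where $s'$ differs from $s$. Let $E_{s'}$ be the projection onto the corresponding blocks, and put

$$
G_j(s)=\sum_{|s'-s|=j}E_{s'}G(s)E_{s'}. \tag{4.10}
$$

A pair $y,y'$ lies in $S(s,s')$ for exactly $\binom{\omega_s(y,y')}{j}$ choices of $s'$. So $G_j(s)$ is obtained from $G(s)$ by multiplying each block by this binomial coefficient. In the same way $\sum_{s'}E_{s'}=bI$, whence $0\preceq G_j(s)\preceq bI$.

The column $U$ with blocks $b^{-1/2}E_{s'}$ is an isometry, and $G_j(s)=b\,U^*MU$ with $M=\bigoplus_{s'}E_{s'}G(s)E_{s'}$. Jensen's inequality, applied in an eigenbasis of $U^*MU$, gives $\operatorname{tr}(U^*MU)^p\le\operatorname{tr}U^*M^pU$. That is,

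$$
\operatorname{tr}G_j(s)^p\le b^{p-1}\sum_{|s'-s|=j}\operatorname{tr}\big(E_{s'}G(s)E_{s'}\big)^p.
$$

The nonzero eigenvalues of $E_{s'}G(s)E_{s'}$ are those of $\sum_{y\in S(s,s')}\sigma_y$. This sum is at most $A_{m-j}(s')$, because each such $y$ is at distance $m-j$ from $s'$. When we sum over $s$, each $s'$ occurs $V_j$ times. Hence

$$
\|G_j\|_p\le b^{1-1/p}V_j^{1/p}\|A_{m-j}\|_p. \tag{4.11}
$$

We now use the choice of $m$ a second time. Since $m\le n/2$,

$$
\frac{V_{m-j}}{V_m}=\frac{b}{\binom{n-m+j}{j}(q-1)^j}\le\frac{2^jb}{V_j}.
$$

So the inequality $w_{m-j}\le w_m$ turns (4.11) into

$$
\|G_j\|_p\le(\sqrt2R)^j\,b\,(b/V_j)^\gamma\,\|A_m\|_p.
$$

It is here that $p>2$ is needed. We have $b/V_j\le(m/n)^j\le e^{-jt/2}$, and therefore $(b/V_j)^\gamma\le(\eta/(24R))^j$ by (4.3). If $j\ge\eta m$, then also $b\le(e/\eta)^j$. As $\sqrt2\,e<4$, we arrive at

$$
\|G_j\|_p\le6^{-j}\|A_m\|_p\qquad(\eta m\le j\le m). \tag{4.12}
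$$

**Pairs with a small overlap.** Let $G'(s)$ be obtained from $G(s)$ by replacing with zero every block whose overlap is at least $J=\lceil\eta m\rceil$. For integers $\omega\ge0$ we have the inclusion–exclusion identity

$$
\mathbf 1_{\{\omega\ge J\}}=\sum_{j\ge J}(-1)^{j-J}\binom{j-1}{J-1}\binom\omega j.
$$

It shows that

$$
G'=G-\sum_{j=J}^m(-1)^{j-J}\binom{j-1}{J-1}G_j. \tag{4.13}
$$

The coefficient of $G_j$ is at most $2^j$ in absolute value. Using (4.12) for the Schatten norm, and $G_j(s)\preceq\binom mjI$ for the operator norm, we find

$$
\|G'\|_p\ge\Big(1-\sum_{j\ge1}3^{-j}\Big)\|A_m\|_p=\tfrac12\|A_m\|_p,\qquad
\|G'\|_\infty\le\sum_{j=0}^m2^j\binom mj=3^m. \tag{4.14}
$$

The Hilbert–Schmidt norm of $G'$ is estimated by counting. Suppose that the block $(y,y')$ is retained in $G'(s)$. Then $y$ and $y'$ differ in at most $2m$ places, which leaves at most $q^{2m}$ choices for $s$ in those places. Elsewhere $s$ differs from $y$ in exactly $\omega_s(y,y')<\eta m$ places. So each pair is retained for at most $q^{2m}W(\eta m)$ centres $s$.

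The block $(y,y')$ has squared Hilbert–Schmidt norm $\operatorname{tr}\sigma_y\sigma_{y'}$, and by (1.4) these numbers sum to $r$. Thus

$$
\|G'\|_2^2\le q^{2m}W(\eta m)\,r. \tag{4.15}
$$

Since $\|G'\|_p^p\le\|G'\|_\infty^{p-2}\|G'\|_2^2$ and $p\le3$, the estimates (4.14) and (4.15) give

$$
\|A_m\|_p^p\le8\,(3q^2)^mW(\eta m)\,r\le(24q^2)^mW(\eta m)\,r. \tag{4.16}
$$

**Comparison with the radius zero.** Substituting (4.4) and (4.16) in $w_m^p\ge w_0^p$, we see that $r$ cancels, leaving

$$
N^{p-1}\ge\frac{V_m^{p/2}}{(24q^2R^3)^m\,W(\eta m)}.
$$

The denominator is at least $1$. Also $p-1\ge1$ and

$$
\frac{p}{2(p-1)}=\frac1{1+2\gamma}\ge1-2\gamma.
$$

As $V_m\ge(n/m)^m$, it follows that

$$
N\ge\frac{(n/m)^{(1-2\gamma)m}}{(24q^2R^3)^m\,W(\eta m)}.
$$

Finally $m\ge h\ge k/2$, so that $(n/m)^{2\gamma}\le(2e^t)^{2\gamma}\le2(24R/\eta)^4$. This proves (4.2), with $c_1^{-1}=48q^2R^3(24R)^4$.

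## 5 The lower bound: the case of unbounded degree

To prove (2.6), we use the admissible pair $(k-1,100q)$ and take $\eta=1/t$. Since $n/m\le2e^t$, the estimate (4.1) gives

$$
\log W(m/t)\le\frac mt\big(t+\log(2eqt)\big)\le2m
$$

for large $t$. So (4.2) becomes

$$
N\ge(Y/m)^m,\qquad Y=\frac{c_1n}{e^2t^4},\qquad k-1\le m\le ne^{-t/2}. \tag{5.1}
$$

The function $m\mapsto(Y/m)^m$ increases for $m\le Y/e$. For large $t$ this includes the whole range in (5.1). Hence $N\ge(Y/(k-1))^{k-1}\ge(Y/k)^{k-1}$. Taking the infimum over assignments, and recalling (1.3) and (2.4), we obtain (2.6).

Now suppose that $\theta/\sqrt n\to\infty$ and $\theta/n\to0$. We need the familiar estimate

$$
k\sim k_0:=\frac{\theta^2}{4(q-1)n}, \tag{5.2}
$$

whose proof is short. Fix $\epsilon>0$, put $j=\lceil(1+\epsilon)k_0\rceil$, and let $\mathcal J$ be the Jacobi matrix of (3.1) on the indices $0,\dots,j$. Here $j\to\infty$ and $j=o(n)$. Testing $\mathcal J$ on the indicator vector of the last $\lceil\sqrt j\,\rceil$ indices shows that its largest eigenvalue is at least $(2-o(1))\sqrt{(q-1)jn}$. This eventually exceeds $\theta$.

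If $j\le k-2$, however, the positive vector $u=(u_0,\dots,u_j)$ satisfies $\mathcal Ju\le\theta u$ entrywise. Since $\mathcal J$ has nonnegative entries, its largest eigenvalue would then be at most $\theta$. Thus $k\le j+1$ eventually. As $\epsilon$ is arbitrary, $k\le(1+o(1))k_0=o(n)$. The first inequality of (3.2) now gives $k\ge(1-o(1))k_0$, and (5.2) follows.

In particular $k\to\infty$ and $t\sim2\log(n/\theta)\to\infty$. The logarithms of both bounds in (2.6) are then asymptotic to $kt$. This is (2.7), and Theorem A is proved.

For comparison with (2.5), put $\beta=\max(-u_k,-u_{k+1})\ge0$. The recurrence (3.1), at the indices $k$ and $k-1$, gives

$$
a_ku_{k-1}\le(b_k+a_{k+1})\beta,\qquad a_{k-1}u_{k-2}\le\theta u_{k-1}+a_k\beta.
$$

The coefficients $a_{k-1},a_k,a_{k+1}$ have order $\sqrt{kn}$, while $\theta$ and $b_k$ are $O(\sqrt{kn})$. Hence $u_{k-2}=O(\beta)$, and (3.3) yields

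$$
\bar\vartheta\le e^{O(k)}\sqrt{V_{k+1}},\qquad
\log\bar\vartheta\le\left(\tfrac12+o(1)\right)\log X. \tag{5.3}
$$

## 6 The case of bounded degree

Let $\tau$ and $\ell$ be as in Theorem B. Dividing (3.1) by $\sqrt{(q-1)n}$ and passing to the limit, we obtain the recurrence of the orthonormal Hermite polynomials. So for each fixed $m$,

$$
u_m\longrightarrow\frac{\mathrm{He}_m(\tau)}{\sqrt{m!}}. \tag{6.1}
$$

The limit is positive for $m<\ell$. If $\tau<\zeta_\ell$, the interlacing of zeros gives $\mathrm{He}_\ell(\tau)<0$, so $k=\ell$ for large $n$. If $\tau=\zeta_\ell$, then $\mathrm{He}_{\ell+1}(\tau)=-\ell\,\mathrm{He}_{\ell-1}(\tau)<0$, so $k\in\{\ell,\ell+1\}$ for large $n$. The upper bounds of Theorem B now follow from (2.4).

In either case $\ell\in\{k-1,k\}$. By (6.1) there is a constant $c_0\in(0,1]$ such that $u_m\ge c_0$ for all $m<\ell$ and large $n$. Put $R=5(20q)^\ell/c_0$. Then $u_m\ge R^{-k}$ for $m<\ell$. Moreover, for $m<\ell$ and $i\ge k$, the case $m=0$ of (3.4) gives

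$$
|u_i|\le(20q)^i\le(20q)^{\ell(i-m)}\le(R/5)^{i-m}u_m.
$$

So $(\ell,R)$ is admissible.

We apply (4.2) with $h=\ell$ and $\eta=1/(4\ell)$, as we may because $t\to\infty$. Below, $c_2,c_3,c_4$ are positive constants depending only on $q$ and $\tau$, and $n$ is large.

If $m\le4\ell$, then $W(\eta m)=1$. Since $m\ge\ell$,

$$
N\ge\left(\frac{c_1\eta^4n}{m}\right)^m\ge c_2n^\ell. \tag{6.2}
$$

If $m>4\ell$, then (4.1) gives $W(\eta m)\le(eqn)^{m/4}$. Since $m\le\sqrt{(\ell+1)n}$,

$$
N\ge\left(\frac{c_1\eta^4n}{m\,(eqn)^{1/4}}\right)^m\ge\big(c_3n^{1/4}\big)^m\ge c_4n^\ell. \tag{6.3}
$$

Thus $\nu=\Omega(n^\ell)$, and Theorem B is proved.

When $\tau<\zeta_\ell$, the limit (6.1) shows that $-\kappa_\ell$ has order $n^{-\ell/2}$. Therefore

$$
\bar\vartheta=O(n^{\ell/2})=O(\sqrt X). \tag{6.4}
$$

## 7 Concluding remarks and acknowledgements

Suppose that two parties hold words which are promised to be either equal or at distance $d$. By a theorem of de Wolf [19, Theorem 8.5.2], deciding between these cases without error, by a single quantum message, takes exactly $\lceil\log_2\xi\rceil$ qubits. Theorem B therefore gives this cost as $\ell\log_2n+O(1)$ between consecutive thresholds, and Theorem A gives its leading term beyond them.

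Our results also bear on a fixed relative distance. Let $\theta/n\to\epsilon>0$. Since (2.7) holds along every sequence satisfying its hypotheses, a diagonal argument shows that the lower and upper limits of $n^{-1}\log X$ are both

$$
(1+o(1))\,\frac{\epsilon^2\log(1/\epsilon)}{2(q-1)}\qquad(\epsilon\to0).
$$

We have not determined the exponent exactly at any fixed $\epsilon$. Nor have we described the passage from $n^\ell$ to $n^{\ell+1}$ at the exceptional points $\tau=\zeta_\ell$.

Several debts to earlier work should be recorded. The closest paper is [7], to which the method of the upper bound (2.4) belongs. What is new here is the matching lower bound. The part played by the first sign change of the Krawtchouk polynomials goes back to McEliece, Rodemich, Rumsey and Welch [15]. The conditions (1.4) and (1.5) are an operator version of the Fourier description of translation-invariant orthogonal representations given by Briët and Zuiddam [4].

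In Section 4, the use of a maximizing choice to exclude large overlaps is akin to the spreadness argument of Alweiss, Lovett, Wu and Zhang [1]. The division of a $p$-th moment into a quadratic part and a concentrated part is in the spirit of Rosenthal's inequality [18]. Finally, Li [12] and Mghirbi and Douglas [16] have recently used Schatten norms and Rényi quantities, respectively, to go beyond the Lovász number in entanglement-assisted zero-error information theory. Our proof does not use their results.
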